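# Exact low-temperature doping slope of the magnetic susceptibility in the strongly coupled Hubbard model with next-nearest-neighbor hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rise of the uniform magnetic susceptibility $\chi$ from half-filling toward its maximum is determined rigorously for the infinite square-lattice Hubbard model at strong coupling, for $-t\le t'\le0$. When $U\to\infty$, the initial slope with respect to hole doping is asymptotic at low temperature to $\pi j_0^2(t-2t')/(3T^2\ln2)$, where $j_0$ is the first zero of the Bessel function $J_0$. The weak-field magnetization per hole converges to a Langevin function, and the magnetic structure factor per hole to the diffraction pattern of a disc. A single kinetic mechanism therefore governs both $t'=0$ and $t'=-0.35t$ in this limit. The exponential divergence that has been proposed for the susceptibility per hole is ruled out.

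## I. Introduction

In cuprate superconductors, the uniform magnetic susceptibility first grows with hole doping and then passes through a maximum. The usual setting for this problem is the square-lattice Hubbard model

$$H=-\sum_{x,y,\sigma}t_{xy}\,c^\dagger_{x\sigma}c_{y\sigma}+U\sum_x n_{x\uparrow}n_{x\downarrow},\tag{1}$$

with hopping $t$ between nearest neighbors and $t'$ across the diagonals of each plaquette. We set $t=k_B=1$ and $\beta=1/T$, and write $\delta=1-\langle n\rangle$ for the doping. With $\sigma^z_x=n_{x\uparrow}-n_{x\downarrow}$, the structure factor is $S(\mathbf q)=\sum_xe^{i\mathbf q\cdot x}\langle\sigma^z_0\sigma^z_x\rangle$ and the susceptibility is $\chi=\beta S(0)$. The magnetization induced by a term $-h\sum_x\sigma_x^z$ is $m(h)=\langle\sigma_x^z\rangle$.

Veilleux, Daré, Chen, Vilk and Tremblay [1] studied the maximum at moderate coupling, using Monte Carlo simulations and the Two-Particle Self-Consistent approximation. For $t'=-0.35$ they traced it to the van Hove singularity. For $t'=0$ their approximation gives no maximum, and they suggested an antiferromagnetic pseudogap. They obtained no formula for the part of the effect that is created by interactions.

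At strong coupling, a single hole favors ferromagnetism [2,3]. Aizenman and Lieb [4] proved that the one-hole magnetization exceeds the paramagnetic value at all temperatures; see also [5]. A long-standing variational picture surrounds the hole with a polarized droplet, whose size balances kinetic energy against spin entropy [6–8]. Recent calculations on the square lattice do find kinetic ferromagnetic correlations [9–11], although the hard-wall droplet fails to describe the optical peak computed in [11]. Singh and Oitmaa [12] summed a class of strong-coupling graphs and concluded that the excess susceptibility at low hole density diverges as $e^{\Delta/T}$.

We ask how fast $\chi$ actually rises with doping, and whether the answer distinguishes $t'=0$ from $t'<0$. For an observable $O$ of the infinite system, define the initial slope

$$\dot O=\lim_{\delta\downarrow0}\ \lim_{U\to\infty}\ \frac{\partial O}{\partial\delta}.$$

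Set

$$D=1+2|t'|,\qquad V=\pi R^2=\left(\frac{\pi j_0^2\,\beta D}{\ln 2}\right)^{1/2},\qquad F(\mathbf k)=\frac{2J_1(|\mathbf k|)}{|\mathbf k|},\quad F(0)=1.\tag{2}$$

**Theorem.** *Let $-1\le t'\le0$. The slopes below exist and, as $T\to0$,*

$$\dot\chi=(1+o(1))\,\frac{\beta V^2}{3}=(1+o(1))\,\frac{\pi j_0^2}{3\ln2}\,\frac{1+2|t'|}{T^2}.\tag{3}$$

*Moreover, for fixed $\mathbf k\in\mathbb R^2$ and fixed real $\xi\ne0$,*

$$\frac{\dot S(\mathbf k/R)}{V^2}\to\frac{F(\mathbf k)^2}{3},\qquad \frac{\dot m(\xi T/V)}{V}\to\coth\xi-\frac1\xi .\tag{4}$$

A particle-hole transformation gives the same result for electron doping when $0\le t'\le1$.

The area $V$ is the one suggested by the droplet picture. What is new is the proof that this picture gives the exact zero-field response of the infinite system. That does not follow from the free energy of the droplet. The logarithm of the one-hole partition function has size $V$, whereas the fields in (4) change it only by $O(1)$.

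Section II reduces the slopes to a problem of closed hole paths and controls finite-size effects. Section III obtains the free energy and the spin correlations near the hole. Section IV shows that distant spins contribute nothing, completes the proof and interprets it.

Throughout, $C$ and $c$ are positive constants independent of $\beta$, and $o(1)$ refers to $\beta\to\infty$. Note that $V\asymp R^2\asymp\sqrt\beta$.

## II. Order of limits, loop representation and finite-size effects

We first justify an expansion in the number of holes, then describe its first term. We use twice the inequality $\|e^X\|_p\le\|e^{\operatorname{Re}X}\|_p$ for Schatten norms, where $\operatorname{Re}X=(X+X^\dagger)/2$ [13, Theorem IX.3.1].

### A. Infinite-volume limit

Analyticity near the Mott insulator is known [14]. We give a short argument with the uniformity that we need. On a square $\Lambda$ with open boundaries, let

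$$\Xi=\operatorname{Tr}\Big[e^{-\beta H}\,\zeta^{|\Lambda|-N}\,e^{\sum_xb_x\sigma_x^z}\Big],$$

where $N$ is the electron number and $\zeta=e^{-\beta\mu}$. We allow complex parameters with $|b_x|\le\frac12$ and $|\zeta|,\ e^{-\beta U}/|\zeta|\le\zeta_0\le\frac14$. The atomic partition functions $2\cosh b_x+\zeta+e^{-\beta U}/\zeta$ then have modulus at least one.

Let $\mathcal G$ be a connected set of $g$ bonds. Keep only its sites and bonds, and multiply the hopping term $h_e$ of each bond by a complex number $\lambda_e$. Call $f_{\mathcal G}(\lambda)$ the resulting $\Xi$ divided by its atomic factors. By inclusion-exclusion, $\Xi$ divided by its atomic factors is the partition function of site-disjoint polymers with weights

$$K(\mathcal G)=\int_{[0,1]^g}\partial_{\lambda_1}\cdots\partial_{\lambda_g}f_{\mathcal G}\;d\lambda .$$

Let $\Pi_e$ project onto states in which some end of $e$ is not singly occupied. Since $\|h_e\|\le2$ and $(1-\Pi_e)h_e(1-\Pi_e)=0$, we have for any $\Gamma>1$

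$$\pm\beta\Gamma h_e\le1+4\beta^2\Gamma^2\,\Pi_e .$$

A site belongs to at most eight bonds, and $\mathcal G$ has at most $2g$ sites. For $|\lambda_e|\le\Gamma$ it follows that

$$|f_{\mathcal G}|\le e^{2g}\big(2+2\zeta_0e^{32\beta^2\Gamma^2}\big)^{2g}\le(9e^2)^g,$$

provided $\zeta_0=\zeta_0(\beta)$ is small enough. Cauchy's estimate gives $|K(\mathcal G)|\le[9e^2/(\Gamma-1)]^g$.

At most $C^g$ polymers with $g$ bonds contain a given site. For a large absolute constant $\Gamma$, we therefore have $\sum_{\mathcal G\ni x}|K(\mathcal G)|e^{2g}\le1$. Under this condition the cluster expansion of $\ln\Xi$ converges absolutely [15], uniformly in $\Lambda$, $U$ and the other parameters.

Thus $\delta$, $m$ and $S(\mathbf q)$ have infinite-volume limits analytic in $\zeta$. For $S(\mathbf q)$, take $b_x=be^{i\mathbf q\cdot x}+b'e^{-i\mathbf q\cdot x}$ and differentiate at zero.

As $U\to\infty$, each polymer weight tends to its value in the model without double occupancy. By dominated convergence, the three functions and their derivatives converge on $0<|\zeta|<\zeta_0$. The limits are analytic in the whole disc, and their Taylor coefficients are limits of the finite-volume ones. The slopes are therefore determined by the term linear in $\zeta$ at $U=\infty$.

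### B. Closed paths of one hole

Place a fictitious spectator spin on the empty site and let it travel with the hole. A hop from $x$ to $y$ then applies the spin transposition $P_{xy}$.

In the basis $c_{x\sigma_x}\prod_yc^\dagger_{y\sigma_y}|0\rangle$, the hole has hopping amplitude $+t_{xy}$. After multiplication by the sublattice sign this becomes $-w_{xy}$, where $w=1$ on nearest-neighbor bonds and $w=|t'|$ on diagonals. Here we use $t'\le0$.

The one-hole Hamiltonian is thus $\mathcal H-\bar w$, with $\bar w=4+4|t'|$ and

$$\langle\Psi,\mathcal H\Psi\rangle=\mathcal E(\Psi)=\sum_{\{x,y\}}w_{xy}\,\|\Psi(x)-P_{xy}\Psi(y)\|^2 .\tag{5}$$

The vector $\Psi(x)$ is the spin state with the hole at $x$, and it vanishes for $x\notin\Lambda$. For convenience we surround $\Lambda$ by a margin of decoupled spins, about as wide as $\Lambda$.

Let $\tau_b$ be the normalized product state proportional to $\exp(b\sum\sigma^z_x)$, and put $z_\Lambda(b)=|\Lambda|^{-1}\operatorname{Tr}(e^{-\beta\mathcal H}\tau_b)$. We expand in hole paths, as in [4]. Let $X_r$, $0\le r\le\beta$, be the random walk from the origin with jump rates $w$, and let $E_0$ be its expectation. Each path permutes the spins. As $\Lambda\uparrow\mathbb Z^2$, $z_\Lambda$ tends to

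$$z(b)=E_0\Big[\mathbf 1_{\{X_\beta=0\}}\prod_{\text{cycles }\mathfrak c}\frac{2\cosh(b|\mathfrak c|)}{(2\cosh b)^{|\mathfrak c|}}\Big].\tag{6}$$

Indeed, $z_\Lambda$ is given by the same formula with an extra factor $\omega_\Lambda\le1$, the fraction of starting points for which the translated path stays in $\Lambda$. Consequently

$$\lim\frac{\ln\Xi}{|\Lambda|}=\ln(2\cosh b)+\zeta\,\frac{e^{\beta\bar w}z(b)}{2\cosh b}+O(\zeta^2).\tag{7}$$

The term linear in $\zeta$ is also $\delta$ to first order.

Let $\mathbf P$, with expectation $\mathbf E$, be the probability measure obtained by normalizing (6) at $b=0$. Give every cycle an independent fair sign, and let $\sigma_x$ be the sign of the cycle through $x$. This is the distribution of the $z$ components of the spins when the hole is at the origin.

Call a site *moved* if it is not a fixed point of the permutation, and let $\nu$ be the number of moved sites. For a set $A$, let $M_A$ be the sum of $\sigma_x$ over its moved sites. Put $M(\mathbf q)=\sum_{x\text{ moved}}e^{i\mathbf q\cdot x}\sigma_x$ and $M=M(0)$. The unmoved spins are free and one spin is missing, so

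$$\dot S(\mathbf q)=\mathbf E\big[|M(\mathbf q)|^2-\nu\big]-1,\qquad \dot m=\partial_b\ln z(b)-\tanh b,\quad b=\beta h.\tag{8}$$

### C. Finite-size effects

For fixed $b\ge0$, define

$$\gamma_b=\ln(1+e^{-2b}),\qquad V_b=(\pi j_0^2\beta D/\gamma_b)^{1/2},$$

so that $V_0=V$. Unless stated otherwise, $\Lambda$ now has side $\lceil\beta^3\rceil$.

Consider states in which all spins of a disc of area $V_b$ point up and the hole occupies the lowest Bessel mode of that disc. Their total weight under $\tau_b$ is $e^{-(1+o(1))\gamma_bV_b}$. Their energy (5) is $(1+o(1))\pi j_0^2D/V_b$. Jensen's inequality gives

$$z(b)\ge z_\Lambda(b)\ge e^{-(2+o(1))\gamma_bV_b}.\tag{9}$$

The free walk makes more than $\beta^2$ jumps with probability at most $e^{-\beta^2}$, for large $\beta$. This is negligible compared with (9). On all other paths $\omega_\Lambda\ge1-C/\beta$. Hence $z_\Lambda(b)/z(b)\to1$, and the finite-volume version of $\mathbf P$ differs from $\mathbf P$ by $o(1)$ in total variation.

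We also need a sharper bound on how far the hole travels.

**Lemma 1.** $\displaystyle\lim_{K\to\infty}\limsup_{\beta\to\infty}\mathbf P\big(\sup_r|X_r|>K\sqrt\beta\big)=0.$

*Proof.* Work in an arbitrary square $\Lambda$. Let $x_1$ be a coordinate of the hole and $\mathcal H_\lambda=e^{\lambda x_1}\mathcal He^{-\lambda x_1}$. For real $|\lambda|\le1$ we have $\operatorname{Re}\mathcal H_\lambda\ge\mathcal H-C\lambda^2$. Hölder's inequality gives

$$\big|\operatorname{Tr}e^{-(\beta-r)\mathcal H}e^{-r\mathcal H_\lambda}\big|\le\|e^{-(\beta-r)\mathcal H}\|_{\beta/(\beta-r)}\,\|e^{-r\mathcal H_\lambda}\|_{\beta/r}\le e^{Cr\lambda^2}\operatorname{Tr}e^{-\beta\mathcal H}.$$

Let $\Lambda\uparrow\mathbb Z^2$. Each coordinate of an increment of $X$ over a time $r$ then has moment generating function at most $e^{Cr\lambda^2}$. For $r\ge1$, its fourth moment is at most $Cr^2$.

Divide $[0,\beta]$ dyadically until the spacing lies in $[1,2)$. The $L^4$ norm of the maximum of $|X|$ on this grid is at most

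$$\sum_j\big[C\,2^j(\beta2^{-j})^2\big]^{1/4}\le C\sqrt\beta .$$

The free walk makes more than $\sqrt\beta$ jumps in some grid interval with probability at most $e^{-c\sqrt\beta\ln\beta}$. By (9), this is $o(z(0))$. ∎

## III. Free energy and magnetic structure factor near the hole

We first show that a hole of low kinetic energy polarizes the spins around it. A block decomposition then reduces the free energy to a shape problem, and the stability of the optimal shape gives the spin correlations. Similar reductions are used for random walks among traps [16,17]. A related operator built on the fifteen puzzle was studied in [18].

### A. Kinetic energy and local spin

For a finite set $A$, let $\boldsymbol\Sigma_A=\sum_{y\in A}\boldsymbol\sigma_y$ be the sum of the Pauli vectors. Write the total spin of $A$ as $|A|s_A/2$, so that $s_A$ is an operator with $0\le s_A\le1$. On total spin $j$, the operator $\sum_{y<z}(1-P_{yz})$ equals $(|A|/2-j)(|A|/2+j+1)$. Therefore

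$$\tfrac14|A|^2(1-s_A)\le\sum_{\{y,z\}\subset A}(1-P_{yz})\le|A|^2(1-s_A).\tag{10}$$

Let $p(u)$ be the plaquette with lower-left corner $u$. Let $\mathcal E_A(\Psi)$ be the sum of $\|\Psi(x)-P_{xy}\Psi(y)\|^2$ over the four sides of all $p(u)$ with $u\in A$.

**Lemma 2.** *Let $A$ be a lattice square, or a lattice disc centered at a site. For every $\Psi$, possibly with an auxiliary tensor factor,*

$$\sum_{x\in A}\langle\Psi(x),(1-s_A)\Psi(x)\rangle\le C|A|\,\mathcal E_A(\Psi)+\frac8{|A|}\sum_{x\in A}\|\Psi(x)\|^2 .$$

*Proof.* This is a comparison along paths, in the spirit of [19].

Let $d(u)$ be the sum of $\|\Psi(x)-P_{xy}\Psi(y)\|$ over the sides of $p(u)$. Taking the hole once around $p(u)$ from a corner $x$ applies a three-cycle $Z$ to the other spins. Hence $\|(1-Z)\Psi(x)\|\le d(u)$.

All permutations of three spins act trivially on total spin $3/2$, while $Z$ has eigenvalues $e^{\pm2\pi i/3}$ on total spin $1/2$. So any permutation of these three spins changes $\Psi(x)$ by at most $2d(u)$. Composing with at most two hops, we obtain for every permutation $\varpi$ of the four corners

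$$\|\Psi(\varpi x)-P_\varpi\Psi(x)\|\le3d(u).\tag{11}$$

Any two points of $A$ are joined within $A$ by one horizontal and one vertical segment. For a disc this holds because the two possible corners have the same total squared distance from the center as the two endpoints.

Given distinct $x,y,z\in A$, follow such paths from $x$ to $y$ and from $y$ to $z$. The plaquettes $p(u)$ along the way form a chain of length at most $C|A|^{1/2}$, in which consecutive members share a side.

Carry the hole along the chain by permuting each plaquette so that the hole lands on the shared side. Once the spin initially at $y$ or $z$ is met, carry it too, on the other end of the shared side. Stop at the first plaquette in which the hole and both spins are present.

Let $P$ be the accumulated permutation, and let $x',y',z'$ be the final positions. By (11) and unitarity, $\|\Psi(x')-P\Psi(x)\|\le3\sum d(u)$. Since $PP_{yz}=P_{y'z'}P$,

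$$\|(1-P_{yz})\Psi(x)\|\le2\|P\Psi(x)-\Psi(x')\|+\|(1-P_{y'z'})\Psi(x')\|\le C\sum_{u\in\text{chain}}d(u).$$

The square of the right side is at most $C|A|^{1/2}\sum d(u)^2$. A given $u$ occurs at most twice in a chain, and only if it shares a row or column with $x$, $y$ or $z$. There are at most $C|A|^{5/2}$ such triples. Summing over triples and using (10) gives the first term of the lemma. The cases $x\in\{y,z\}$ give the second. ∎

### B. Block decomposition and free energy

Fix $b\ge0$. Tile the spins by square blocks $Q$ of side $\ell=\lceil R^{3/4}\rceil$, and put $\eta=R^{-1/8}$.

Let $\Psi$ be a unit vector purifying the Gibbs state $\rho\propto e^{-\beta\mathcal H}\tau_b$. Let $\mathcal S\ge0$ be the relative entropy of $\rho$ with respect to $\tau_b/|\Lambda|$. Since $\mathcal H$ commutes with $\tau_b$,

$$-\ln z_\Lambda(b)=\beta\mathcal E(\Psi)+\mathcal S .\tag{12}$$

In particular, (9) gives $\mathcal E(\Psi)=O(R^{-2})$.

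*Entropy.* With $p=e^{-\gamma_b}\ge\frac12$, define

$$I(s)=\frac{1+s}2\ln\frac{1+s}{2p}+\frac{1-s}2\ln\frac{1-s}{2(1-p)},\qquad G=(I-\eta)_+ .$$

The function $I$ is continuous and $I(1)=\gamma_b$. When $b=0$ it satisfies $I(s)\ge s^2/2$.

A block has at most $\binom{\ell^2}{\ell^2(1-s)/2}$ multiplets with $s_Q=s$. Bounding the weight of each state by that of the top state of its multiplet gives $\tau_b(s_Q=s)\le(\ell^2+1)e^{-\ell^2I(s)}$. Hence

$$\tau_b\big(e^{\ell^2G(s_Q)}\big)\le1+(\ell^2+1)^2e^{-\ell^2\eta}.$$

The number of blocks is polynomial in $\beta$, and the $s_Q$ commute with $\tau_b$. The Gibbs variational inequality yields

$$\mathcal S\ge\ell^2\sum_Q\langle G(s_Q)\rangle_\rho-o(1).\tag{13}$$

*Locating the polarized blocks.* Let $\theta(s)$ equal $0$ for $s\le1-2\eta$ and $\pi/2$ for $s\ge1-\eta$, and be linear in between. For each union of blocks $\Omega$, set

$$g_\Omega=\prod_{Q\subset\Omega}\sin\theta(s_Q)\prod_{Q\not\subset\Omega}\cos\theta(s_Q),\qquad\text{so that}\quad\sum_\Omega g_\Omega^2=1 .$$

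Regard $\Omega$ as random, with probability $\|g_\Omega\Psi\|^2$. An overbar denotes the average over $\Omega$. Let $\Psi_\Omega$ be the normalized vector $g_\Omega\Psi$, and $\langle\cdot\rangle_\Omega$ the expectation in it.

This decomposition costs little energy. On each bond,

$$g_\Omega\Psi(x)-P_{xy}g_\Omega\Psi(y)=g_\Omega\big(\Psi(x)-P_{xy}\Psi(y)\big)+[g_\Omega,P_{xy}]\Psi(y).$$

The transposition commutes with all $s_Q$ except at most two. It changes the total spin of each of these blocks by at most one, so its commutators with the corresponding sines and cosines have norm at most $C/(\eta\ell^2)$. The squared factors of the other blocks sum to one. By Minkowski's inequality,

$$\overline{\mathcal E(\Psi_\Omega)}\le\Big(\mathcal E(\Psi)^{1/2}+\frac C{\eta\ell^2}\Big)^2=\mathcal E(\Psi)+o(R^{-2}).\tag{14}$$

Let $\varepsilon_\Omega$ be the probability in $\Psi_\Omega$ that the hole is outside $\Omega$. Since $\cos^2\theta(s)\le(1-s)/\eta$, Lemma 2 applied to every block gives

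$$\overline{\varepsilon_\Omega}\le C\eta^{-1}\big(\ell^2\mathcal E(\Psi)+\ell^{-2}\big)=O(R^{-3/8}).\tag{15}$$

Define the nonnegative quantities

$$W_\Omega=\ell^2\sum_{Q\not\subset\Omega}\langle G(s_Q)\rangle_\Omega,\qquad\mathcal F_\Omega=\beta\mathcal E(\Psi_\Omega)+\gamma_b|\Omega|+W_\Omega .$$

In the state $\Psi_\Omega$, every block of $\Omega$ has $s_Q\ge1-2\eta$, hence $G(s_Q)\ge\gamma_b-o(1)$. Equations (9) and (12)–(14) give first $\overline{|\Omega|}=O(V)$, and then

$$\overline{\mathcal F_\Omega}\le-\ln z_\Lambda(b)+o(V)\le2\gamma_bV_b+o(V).\tag{16}$$

*The shape problem.* We use the quantitative Faber–Krahn inequality [20]. For an open set $\mathcal O\subset\mathbb R^2$ of finite area, the lowest Dirichlet eigenvalue obeys

$$|\mathcal O|\,\lambda_1(\mathcal O)\ge\pi j_0^2+c\,\mathcal A(\mathcal O)^2 .\tag{17}$$

Here $\mathcal A(\mathcal O)$ is the infimum of $|\mathcal O\,\triangle\,\Delta|/|\mathcal O|$ over discs $\Delta$ of the same area.

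Consider any $\Omega$ with $\varepsilon_\Omega\le R^{-1/4}$ and $\mathcal F_\Omega\le3\gamma_bV_b$. Let $\varphi(x)=\|\Psi_\Omega(x)\|$, and let $f$ be its bilinear interpolation. In coordinates centered on a plaquette, write $f=f_0+f_1x_1+f_2x_2+f_3x_1x_2$.

The share of this plaquette in $\sum w_{xy}(\varphi(x)-\varphi(y))^2$ is $D(f_1^2+f_2^2)+f_3^2/2$. Its share in $\int|\nabla f|^2$ is $f_1^2+f_2^2+f_3^2/6$. Since $D\le3$, the triangle inequality in (5) gives

$$\mathcal E(\Psi_\Omega)\ge D\int|\nabla f|^2 .$$

Identify each site with the unit cell centered on it. The step function $\varphi$ differs from $f$ by $O(R^{-1})$ in $L^2$. Thus $\|f\|_2\to1$, and $\int_{\Omega^c}f^2\le\varepsilon:=CR^{-1/4}$.

Put $a^2=\sqrt\varepsilon/|\Omega|$ and $\mathcal O=\{f>a\}$. Then

$$|\mathcal O\setminus\Omega|\le\sqrt\varepsilon\,|\Omega|,\qquad\|f-(f-a)_+\|_2^2\le\sqrt\varepsilon+\varepsilon .$$

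The trial function $(f-a)_+$ shows that $D\lambda_1(\mathcal O)\le(1+o(1))\mathcal E(\Psi_\Omega)$. By (17),

$$\beta\mathcal E(\Psi_\Omega)\cdot\gamma_b|\Omega|\ge(1-o(1))(\gamma_bV_b)^2 .\tag{18}$$

It follows that $\mathcal F_\Omega\ge(2-o(1))\gamma_bV_b$ for every $\Omega$ with $\varepsilon_\Omega\le R^{-1/4}$. By (15), these have total probability $1-o(1)$. Together with (16) and Sec. II C, this proves

$$\ln z(b)=-(2+o(1))\,\gamma_bV_b\qquad\text{for each fixed }b\ge0.\tag{19}$$

### C. Spin correlations near the hole

Now take $b=0$, and let $B$ be the lattice disc of radius $3R$ about the origin.

**Lemma 3.** *For fixed $\mathbf k$,* $\displaystyle\ V^{-2}\,\mathbf E\Big|\sum_{y\in B}e^{i\mathbf k\cdot y/R}\sigma_y\Big|^2\to\tfrac13F(\mathbf k)^2 .$

*Proof.* We show in turn that the polarized region is a disc, that its blocks point in a common direction, and that the remaining blocks are negligible.

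*Shape.* Since the bounds leading to (19) match, $\mathcal F_\Omega/(2\gamma_0V)\to1$ in probability. By (18), there is a family of "typical" $\Omega$, of probability $1-o(1)$, on which uniformly

$$\varepsilon_\Omega\le R^{-1/4},\quad|\Omega|=(1+o(1))V,\quad\mathcal E(\Psi_\Omega)=(1+o(1))\frac{Dj_0^2}{R^2},\quad W_\Omega=o(V).\tag{20}$$

For such an $\Omega$, (17) forces $|\mathcal O|=(1+o(1))V$ and $\mathcal A(\mathcal O)\to0$. So there is a lattice disc $\Delta$ of radius $R$, centered at a site, with $|\Omega\,\triangle\,\Delta|=o(V)$.

Ladyzhenskaya's inequality $\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2$ gives, for every set of sites $E$,

$$\sum_{x\in E}\varphi(x)^2\le C|E|^{1/2}/R+o(1).\tag{21}$$

Taking $E=\Omega\setminus\Delta$ shows that the hole is in $\Delta$ with probability $1-o(1)$.

*Common direction.* Measure positions from the center of $\Delta$, and write $\Delta_r$ for the disc of radius $rR$. Fix a small $\alpha>0$, and set $\kappa=\alpha^3$ and $A=\Delta_{1-\alpha}$.

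Multiply $\Psi_\Omega$ by a cutoff that equals one on $\Delta_{1+\kappa/2}$, vanishes outside $\Delta_{1+\kappa}$, and has slope $O(1/(\kappa R))$. Call the result $\Phi$. The cutoff varies only where the hole has probability $o(1)$. Hence $\|\Phi\|\to1$ and $\mathcal E(\Phi)\le(1+o(1))Dj_0^2/R^2$.

Let $\psi(x)=J_0(k_0|x|)$ with $k_0=j_0/((1+2\kappa)R)$. For fixed $\kappa$, this function is bounded below by a positive constant on the support of $\Phi$ and its neighbors. Taylor's formula gives

$$\sum_yw_{xy}\big(\psi(x)-\psi(y)\big)=Dk_0^2\,\psi(x)+O(R^{-4}).$$

Write $\Phi=\psi v$, with $v=0$ off the support of $\Phi$. Expanding the squares in (5) yields

$$\begin{aligned}\sum_{\{x,y\}}w_{xy}\psi(x)\psi(y)\|v(x)-P_{xy}v(y)\|^2&=\mathcal E(\Phi)-\sum_{x,y}w_{xy}\big(\psi(x)-\psi(y)\big)\psi(x)\|v(x)\|^2\\&\le\frac{C\kappa+o(1)}{R^2}.\end{aligned}$$

Every term on the left is nonnegative, and $c\alpha\le\psi\le1$ on the plaquettes attached to $A$. Therefore $\mathcal E_A(v)\le(C\alpha+o(1))/R^2$.

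Apply Lemma 2 to $v$ for hole positions in $A$. By (21), the other positions have probability at most $C\sqrt\alpha+o(1)$. We obtain

$$\langle1-s_A\rangle_\Omega\le C\sqrt\alpha+o(1).$$

In what follows, squared norms of vector quantities are summed over the three components. Since $\boldsymbol\sigma_y\cdot\boldsymbol\sigma_z=1-2(1-P_{yz})$ for $y\ne z$, Eq. (10) and a Riemann sum give

$$V^{-2}\Big\|\sum_{y\in A}e^{i\mathbf k\cdot y/R}\boldsymbol\sigma_y\Psi_\Omega\Big\|^2=F(\mathbf k)^2+O(\sqrt\alpha)+o(1).\tag{22}$$

*Remaining blocks.* Let $\mathbf Y$ act on $\Psi(x)$ as $\sum_{y\in x+B}e^{i\mathbf k\cdot y/R}\boldsymbol\sigma_y$. Replace $x+B$ by the union of the blocks that meet it, and make the phase constant on each block. This changes $\mathbf Y$ by $O(\ell R)=o(V)$ in norm.

The new operator $\mathbf Y'$ commutes with every $g_\Omega$, so $\|\mathbf Y'\Psi\|^2=\overline{\|\mathbf Y'\Psi_\Omega\|^2}$. Because $\|\mathbf Y'\|=O(V)$, we may discard atypical $\Omega$ and hole positions outside $\Delta$.

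For $x\in\Delta$, the set $x+B$ contains $\Delta$. The part of $\mathbf Y'$ supported on $\Omega$ then differs from the operator in (22) by at most $(C\alpha+o(1))V$.

The other blocks lie in $\Delta_5$, so there are $O(R^2/\ell^2)$ of them. We have $\boldsymbol\Sigma_Q^2\le\ell^4s_Q^2+2\ell^2$ and $s^2\le2G(s)+2\eta$. By Cauchy–Schwarz and (20), their contribution is at most

$$\sum_{Q\subset\Delta_5,\ Q\not\subset\Omega}\|\boldsymbol\Sigma_Q\Psi_\Omega\|\le CR\,\big(W_\Omega+\eta R^2+R^2/\ell^2\big)^{1/2}=o(V).$$

Let $\beta\to\infty$ and then $\alpha\to0$. We find $\|\mathbf Y\Psi\|^2/V^2\to F(\mathbf k)^2$. By spin-rotation invariance of $\rho$, the $z$ component contributes one third. The total-variation estimate of Sec. II C transfers this bounded observable to $\mathbf P$. ∎

## IV. Uniform susceptibility and the effect of distant spins

Lemma 3 concerns distances of order $\beta^{1/4}$. The susceptibility sums over all distances, and Lemma 1 allows the hole to travel as far as $\beta^{1/2}$. A very weak polarization of that larger region could change the constant in (3). We exclude it by combining a bound on the total moment with rotation invariance.

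### A. Bound on the total moment

A cycle of length at least two has weight $2^{1-|\mathfrak c|}\le2^{-|\mathfrak c|/2}$. By (9),

$$\mathbf P(\nu\ge j)\le2^{-j/2}e^{CV}.\tag{23}$$

Thus $\nu\le CV$ with probability tending to one, and every fixed exponential moment of $\nu/V$ stays bounded as $\beta\to\infty$.

Let $B'$ be any deterministic set disjoint from $B$, and let $Z$ be one of the four sums $\pm M_B\pm M_{B'}$. Given the path, a nontrivial cycle contributes a factor at most $\cosh(b|\mathfrak c|)$ to the mean of $e^{bZ}$. Use (6), (19) and $\gamma_b=\ln2-b+O(b^2)$. For fixed small $b>0$,

$$\mathbf E\big[e^{bZ}(\cosh b)^{-\nu}\big]\le\frac{z(b)}{z(0)}=\exp\big[(b+O(b^2)+o(1))V\big].$$

When $\nu\le CV$, the factor $(\cosh b)^\nu$ is at most $e^{Cb^2V}$. Choosing $b$ small compared with a given $\epsilon>0$, Chebyshev's inequality yields

$$\mathbf P\big(|M_B|+|M_{B'}|\ge(1+\epsilon)V\big)\to0 .\tag{24}$$

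Let $\langle\cdot\rangle$ now denote the infinite-volume limit of the spin states with density matrix proportional to $\langle0|e^{-\beta\mathcal H}|0\rangle$, where $|0\rangle$ places the hole at the origin. The limit exists by the path expansion. It is a rotation-invariant state, and it agrees with $\mathbf E$ on functions of the $\sigma^z_x$.

Set $\mathbf u=\boldsymbol\Sigma_B/V$. The unmoved spins in $B$ have total variance $O(V)$, so $u^z-M_B/V\to0$ in mean square. By (24), every limit law of $u^z$ is supported in $[-1,1]$. By Lemma 3, its second moment is $1/3$.

In a rotation-invariant state, $\Sigma^z_B$ is uniformly distributed within each multiplet. Every limit of $u^z$ therefore has the form $rY$, where $r$ is the limit of $|B|s_B/V$ and $Y$ is independent and uniform on $[-1,1]$. The support gives $r\le1$, and the second moment then gives $r=1$. Hence

$$u^z\Rightarrow Y,\qquad\big\langle(\mathbf u^2-1)^2\big\rangle\to0 .\tag{25}$$

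### B. Distant spins

**Lemma 4.** $\mathbf E\,M_{B^c}^2=o(V^2)$.

*Proof.* Fix $K$ and take $B'=\{x\notin B:|x|\le K\sqrt\beta\}$, so that $|B'|\le CK^2V^2$. Define the symmetric tensor

$$\Theta^{ij}=V^{-2}\sum_{x\ne y\in B'}\sigma^i_x\sigma^j_y .$$

It commutes with $\mathbf u$. By (23),

$$\langle(\Theta^{zz})^2\rangle\le CV^{-4}\big(\mathbf E\nu^4+|B'|^2\big)\le C_K .$$

Rotation invariance and polarization give such a bound for every component.

Let $l\ge0$ be even. For an ordinary vector $\mathbf u$, the average over unit vectors $\mathbf e$ is the polynomial

$$\int d\mathbf e\,(\mathbf e\cdot\mathbf u)^l\,e^ie^j=a_l|\mathbf u|^l\delta^{ij}+b_l|\mathbf u|^{l-2}u^iu^j,$$

where $a_l=E[Y^l(1-Y^2)]/2$ and $b_l=E[Y^l(3Y^2-1)]/2$. In particular $b_0=0$. The components of our operator $\mathbf u$ are bounded and have commutators $O(1/V)$, so it satisfies this identity up to $O(1/V)$ in norm.

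The expectation $\sum_{ij}\langle(\mathbf e\cdot\mathbf u)^le^ie^j\Theta^{ij}\rangle$ does not depend on $\mathbf e$. Average it over $\mathbf e$, and replace $\mathbf u^2$ by one using (25) and Cauchy–Schwarz. This gives

$$\langle(u^z)^l\,\Theta^{zz}\rangle=a_lA_1+b_lA_2+o(1),\tag{26}$$

where $A_1=\sum_i\langle\Theta^{ii}\rangle$ and $A_2=\sum_{ij}\langle u^iu^j\Theta^{ij}\rangle$. Both numbers are bounded and independent of $l$.

Averaging over the signs of the unmoved sites of $B'$ shows that the left side of (26) equals $\mathbf E[(u^z)^lM_{B'}^2]/V^2+o(1)$.

Pass to a subsequence on which $A_1$ and $A_2$ converge and $(u^z,M_{B'}/V)$ converges in law to a pair $(Y,Y')$. Moments converge by (23). Then

$$E[Y^lY'^2]=E[Y^l\,\mathcal P(Y)],\qquad\mathcal P(y)=\tfrac12A_1(1-y^2)+\tfrac12A_2(3y^2-1).$$

This also holds for odd $l$, since both sides vanish by spin reversal. As $Y$ is bounded, it follows that $E[Y'^2\mid Y]=\mathcal P(Y)$.

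On the other hand, (24) says that $|Y'|\le1-|Y|$. Since $Y$ is uniform,

$$0\le\mathcal P(y)\le(1-|y|)^2\qquad(-1\le y\le1).$$

Setting $y=1$ gives $A_2=0$. Dividing by $1-y$ and letting $y\uparrow1$ gives $A_1=0$. Thus $Y'=0$.

This holds for every subsequential limit, so $M_{B'}/V\to0$ in probability for each $K$. Every moved site has been visited by the hole. Lemma 1 therefore gives $M_{B^c}/V\to0$ in probability, and (23) improves this to convergence in mean square. ∎

### C. Proof of the theorem and interpretation of the rise in the susceptibility

By (25) and Lemma 4, $M/V$ converges in law to the uniform variable $Y$. By (23), $\mathbf EM^2/V^2\to1/3$ and $\mathbf E\nu=O(V)$. Inserting this in (8) proves (3).

For $\mathbf q=\mathbf k/R$, condition on the path. The part of $M(\mathbf q)$ outside $B$ has mean square at most $\sum_{|\mathfrak c|\ge2}|\mathfrak c\setminus B|^2$, which is the conditional mean square of $M_{B^c}$. It is negligible by Lemma 4. The part inside $B$ differs from the sum in Lemma 3 by a term of mean square $O(V)$. This proves the first limit in (4).

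Finally, (6) gives $z(b)/z(0)=\mathbf E[e^{bM}(\cosh b)^{-\nu}]$. At $b=\xi/V$, uniform integrability from (23) yields

$$\frac{\partial_b\ln z}{V}=\frac{\mathbf E\big[(M-\nu\tanh b)\,e^{bM}(\cosh b)^{-\nu}\big]}{V\,\mathbf E\big[e^{bM}(\cosh b)^{-\nu}\big]}\longrightarrow\frac{E[Ye^{\xi Y}]}{E[e^{\xi Y}]}=\coth\xi-\frac1\xi .$$

With (8), this completes the proof of the theorem. ∎

Each hole thus removes one free spin and creates a freely rotating moment made of $V$ aligned spins. The net effect on $\chi$ is large and positive, so at $U=\infty$ and low temperature the maximum cannot lie at half-filling.

Neither mechanism discussed in [1] is needed in this limit. Superexchange vanishes, and the band enters only through its curvature $D$ at the upper edge, away from the saddle points when $t'=0$ or $-0.35$. Going from the first of these values to the second multiplies the asymptotic slope by exactly $1.7$.

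The exponential found in [12] can also be understood. The graph sum there multiplies the atomic-limit hole density $\delta_0\simeq\zeta/2$, and the omitted graphs were expected mainly to replace the bare density by the true one. By (7) and (19), at $t'=0$,

$$\lim_{\zeta\to0}\frac{\delta}{\delta_0}=e^{4\beta}z(0)=e^{4\beta-O(\sqrt\beta)} .$$

The exponential growth is therefore a growth of the number of holes at fixed fugacity. The susceptibility per hole follows the power law (3).

## V. Conclusion

For the infinite square lattice at $U\to\infty$ and $-t\le t'\le0$, the uniform susceptibility leaves half-filling with a slope asymptotic to about $8.74\,(t-2t')/T^2$. The same proof gives the nonlinear weak-field response and the shape of the ferromagnetic peak in the structure factor. No approximation scheme or assumption about the form of the polaron is used.

The order of limits matters. The doping tends to zero before the temperature does, and we give no rate for the $o(1)$ terms. The theorem fixes the initial rise of $\chi$, but not the position or height of its maximum, which involve interactions between polarons. It does not contradict the interpretation of the moderate-coupling data in [1]. The crossover to that regime, where superexchange competes with the entropy $\ln2$ in (2), is not treated here.
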